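\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\bMov}{\overline{\Mov}}
\newcommand{\bAmp}{\overline{\Amp}}
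\newcommand{\bNE}{\overline{\operatorname{NE}}}

\begin{document}

\title[A criterion for the relative cone conjecture]{On the Li-Zhao criterion for the relative Morrison-Kawamata cone conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhao reduced the cone conjecture for Calabi-Yau fiber spaces to covering the movable or ample cone by the translates of one polyhedral cone of effective divisors. We give a short proof of their theorem that needs neither the chamber decomposition by minimal models nor Looijenga's reduction theory. The case of K3 fibrations is deduced.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of a criterion of Li and Zhao \cite{LZ22} for the relative Morrison-Kawamata cone conjecture \cite{Mor93,Kaw97,Tot10}. For a klt Calabi-Yau fiber space $(X,\De)\to S$, write $\Gamma_B$ and $\Gamma_A$ for the groups of linear transformations of $N^1(X/S)_\Rr$ induced by $\PsAut(X/S,\De)$ and $\Aut(X/S,\De)$.

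\begin{conjecture}\label{conj: cone}
For every klt Calabi-Yau fiber space, there is a (weak) rational polyhedral fundamental domain for
\begin{enumerate}
\item the action of $\Gamma_B$ on $\bMov^e(X/S)$, and
\item the action of $\Gamma_A$ on $\bAmp^e(X/S)$.
\end{enumerate}
\end{conjecture}

The terminology is recalled in Section \ref{subsec: cones} and Definition \ref{def: domain}. The conjecture has been proved for surface pairs \cite{Tot10} and abelian varieties \cite{PS12}; relative results can be found in \cite{Kaw97,Li23,HPX24}. Li and Zhao proposed a variant in which the translates may overlap and may extend beyond the cone to be covered.

\begin{conjecture}[{\cite[Conjecture 1.2]{LZ22}}]\label{conj: cover}
For every klt Calabi-Yau fiber space, $\Eff(X/S)$ contains
\begin{enumerate}
\item a polyhedral cone $P_M$ with $\Mov(X/S)\subset\Gamma_B\cdot P_M$, and
\item a polyhedral cone $P_A$ with $\Amp(X/S)\subset\Gamma_A\cdot P_A$.
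\end{enumerate}
\end{conjecture}

Their main theorem, which we reprove in full, compares the two conjectures.

\begin{theorem}[{\cite[Theorem 1.3]{LZ22}}]\label{thm: main}
Fix a klt Calabi-Yau fiber space $f:(X,\De)\to S$. In (1) and (2), suppose that effective klt pairs of dimension $\dim(X/S)$ have good minimal models.
\begin{enumerate}
\item When $R^1f_*\Oo_X=0$, Conjecture \ref{conj: cover} (1) holds for $f$ if and only if $\bMov^e(X/S)$ has a weak rational polyhedral fundamental domain for $\Gamma_B$.
\item When $\bMov(X/S)$ is non-degenerate, Conjecture \ref{conj: cover} (1) holds for $f$ if and only if $\bMov^e(X/S)$ has a rational polyhedral fundamental domain for $\Gamma_B$.
\item Conjecture \ref{conj: cover} (2) holds for $f$ if and only if $\bAmp^e(X/S)$ has a rational polyhedral fundamental domain for $\Gamma_A$.
\end{enumerate}
\end{theorem}

The original proof rests on two substantial results. One is the decomposition of a polytope of boundaries according to weak log canonical models \cite{SC11}, which is proved in \cite[\S2.3]{LZ22} by an induction over canonical models. The other is Looijenga's construction of fundamental domains, which goes through the local polyhedrality of the convex hull of the lattice points in a cone and the Siegel property \cite[Theorems 2.2 and 3.8, Application 4.14]{Loo14}. The proof also quotes Shokurov's theorem on nef polytopes \cite{Sho96} and the rationality of the maximal vector space $W\subset\bMov(X/S)$ \cite{Li23}, and it describes $W$ by spreading out from the geometric generic fiber. The later treatments known to us \cite{Li23,GLSW24,CLLZ25,LZh26} extend the scope of the theorem and continue to build on the chamber decomposition or on Looijenga's theorems.

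We assume none of these results. Three direct arguments take their place.

\begin{enumerate}
\item[(a)] In a polytope of effective divisors, those with class in $\bMov(X/S)$ form a compact convex set. The bound on lengths of extremal rays shows that its extreme points cannot accumulate, so it is a polytope. There is no induction on polytopes, no change of base, and no finiteness statement for models.
\item[(b)] Dickson's lemma cuts a covering cone into finitely many pieces, each of which has a translate inside a Dirichlet domain. The sum of these translates is a fundamental domain. We never have to show that the Dirichlet domain is polyhedral. The same lemma proves the required case of Shokurov's theorem in one paragraph.
\item[(c)] Restriction to one closed fiber shows that $W$ consists of effective classes when $R^1f_*\Oo_X=0$. Its rationality then follows from (a).
\end{enumerate}

Besides textbook facts, the proof uses the cone theorem and Theorem \ref{thm: fiber}. As in \cite{LZ22}, the latter transfers the hypothesis on minimal models from the fibers to $X/S$. It concerns one pair at a time.

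Several ingredients are borrowed. Curves of least degree in an extremal ray, and the fact that a minimal model program (MMP) for a small perturbation of a nef divisor is trivial on that divisor, come from the work of Shokurov, Kawamata and Birkar; see \cite{Kaw08} and \cite[\S3]{Bir11}. Proving polyhedrality by excluding the accumulation of extreme points is familiar from \cite{CL12}. The Dirichlet domain is the one in \cite[Application 4.14]{Loo14} (compare \cite[Lemma 2.2]{Tot10}), and our form of Dickson's lemma occurs in the proof of \cite[Lemma 3.7]{Loo14}. The point of (b) is that this lemma suffices without the theory around it. The overall plan, which is to intersect the covering cone with the movable or nef cone and then divide by $W$, is that of \cite{LZ22}.

We also recover the application to K3 fibrations.

\begin{theorem}\label{thm: K3}
Suppose that $X\to S$ is a Calabi-Yau fiber space, that $X$ is terminal, and that the general fiber is a K3 surface. Then $\bMov^e(X/S)$ has a rational polyhedral fundamental domain for $\Gamma_B$.
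\end{theorem}

This contains \cite[Theorem 1.4]{LZ22}, where the domain is only a weak one if $\bMov(X/S)$ is degenerate. The improvement is not new: Li and Zheng \cite{LZh26} construct fundamental domains for degenerate cones in much greater generality.

The paper is arranged as follows. Section \ref{sec: prelim} sets up the notation and proves the two polyhedrality statements. Section \ref{sec: convex} constructs fundamental domains, and Section \ref{sec: fiber} deals with $W$. Theorem \ref{thm: main} is proved in Section \ref{sec: main}, and Theorem \ref{thm: K3} in Section \ref{sec: K3}.

\section{Preliminaries}\label{sec: prelim}

Varieties are normal, quasi-projective and complex. Divisors have real coefficients unless they are said to be Cartier or integral. A fibration is a projective surjective morphism with connected fibers. A klt Calabi-Yau fiber space $f:(X,\De)\to S$ is a fibration with $X$ $\Qq$-factorial, $(X,\De)$ klt and $K_X+\De\sim_\Rr0/S$. We fix one, and put $n=\dim X$.

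The relation $K_X+\De\sim_\Rr0/S$ is a solution of a finite system of rational linear equations, whose unknowns are the coefficients of $\De$ and of finitely many principal and pulled-back Cartier divisors. A nearby rational solution gives a klt boundary with the same support. The groups below depend only on this support, so we may and do assume that $\De$ is rational and $K_X+\De\sim_\Qq0/S$.

\subsection{Cones of divisors}\label{subsec: cones}

All cones are convex. A cone is (rational) polyhedral if it is the set $\Cone(v_1,\dots,v_r)$ of non-negative combinations of finitely many (rational) vectors. The maximal vector space in a closed cone $C$ is $C\cap(-C)$, and $C$ is non-degenerate if this space is zero. We write $\Int$ for the relative interior and $\Conv$ for the convex hull.

The ample, movable and effective Cartier divisors over $S$ generate cones
\[
\Amp(X/S)\subset\Mov(X/S)\subset\Eff(X/S)\subset N^1(X/S)_\Rr
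\]
of full dimension. Here movable means that the relative base locus has codimension at least two. A bar denotes the closure, and a superscript $e$ denotes the intersection with $\Eff(X/S)$. The nef cone $\bAmp(X/S)$ is non-degenerate by the definition of numerical equivalence. Unless stated otherwise, nefness and numerical equivalence are taken over $S$.

A \emph{small modification} of $X$ is a birational map $X\dashrightarrow Y$ over $S$ that is an isomorphism in codimension one, with $Y$ $\Qq$-factorial and projective over $S$. The strict transform $D\mapsto D_Y$ identifies the spaces $N^1$ and the cones $\Eff$ and $\Mov$ of $X$ and $Y$. In particular, $\bAmp(Y/S)\subset\bMov(X/S)$. Moreover, $(Y,\De_Y)\to S$ is again a klt Calabi-Yau fiber space.

The group $\PsAut(X/S,\De)$ consists of the small modifications $X\dashrightarrow X$ preserving $\Supp\De$, and $\Aut(X/S,\De)$ consists of the biregular ones. They act by strict transform, so they preserve the group of classes of integral Weil divisors. This group is a lattice in $N^1(X/S)_\Qq$, because it is the pushforward of the finitely generated group $N^1(X'/S)$ for a projective resolution $X'\to X$.

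\subsection{Minimal models}

We quote two results.

\begin{theorem}[{Cone theorem, \cite[Theorem 1.1]{Fuj11}}]\label{thm: cone}
Let $(Y,\Theta)$ be a klt pair of dimension $n$, projective over $S$. Let $R$ be an extremal ray of $\bNE(Y/S)$ with $(K_Y+\Theta)\cdot R<0$.
\begin{enumerate}
\item $R$ is spanned by a curve $\ell$ with $(K_Y+\Theta)\cdot\ell\geq-2n$.
\item $R$ has a contraction $Y\to Z$ over $S$. Every Cartier divisor $L$ with $L\cdot R=0$ is linearly equivalent to the pullback of a Cartier divisor on $Z$.
\end{enumerate}
\end{theorem}

By (2), a nef Cartier divisor that is trivial on $R$ remains nef and Cartier after a flip of $R$. Recall also that a $(K_Y+\Theta)$-flip preserves $\Qq$-factoriality and the klt property of $(Y,\Theta)$.

\begin{theorem}[\cite{HX13,HH20}]\label{thm: fiber}
Let $Y\to S$ be a fibration and $(Y,\Theta)$ a $\Qq$-factorial klt pair whose very general fiber has a good minimal model. Then some $(K_Y+\Theta)$-MMP over $S$ ends with a model on which $K_Y+\Theta$ is nef.
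\end{theorem}

For rational $\Theta$, the existence of a minimal model over $S$ is \cite[Theorem 2.12]{HX13}. For real $\Theta$, the divisor $K_Y+\Theta$ is abundant over $S$ by \cite[Lemma 2.10]{HH20}, and \cite[Theorem 1.2]{HH20} applies unconditionally since there are no lc centers. In both cases \cite[Theorem 1.7]{HH20} supplies the MMP.

The hypothesis of Theorem \ref{thm: main} (1) and (2) means that every projective klt pair of dimension $\dim(X/S)$ with non-negative Kodaira dimension has a good minimal model. We use it only through the following consequence.

\begin{enumerate}
\item[(MM)] If $Y$ is a small modification of $X$, $D\geq0$ is a divisor on $Y$, and $(Y,\De_Y+D)$ is klt, then some $(K_Y+\De_Y+D)$-MMP over $S$ ends with a model on which $D$ is nef.
\end{enumerate}

Indeed, on a very general fiber $F$ of $Y\to S$ the pair is klt and $K_F+(\De_Y+D)|_F\sim_\Qq D|_F\geq0$. Hence Theorem \ref{thm: fiber} applies.

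\subsection{Polytopes of nef and movable divisors}

\begin{lemma}[Dickson \cite{Dic13}]\label{lem: Dickson}
Let $Q=\Cone(v_1,\dots,v_r)$, and let $\Lambda$ be a set of linear forms whose values on the $v_i$ are integers with a common lower bound. Then there is a finite subset $\Lambda_0\subset\Lambda$ such that every $\lambda\in\Lambda$ satisfies $\lambda|_Q\geq\lambda_0|_Q$ for some $\lambda_0\in\Lambda_0$.
\end{lemma}

\begin{proof}
Otherwise we can choose $\lambda_1,\lambda_2,\ldots\in\Lambda$ such that $\lambda_k|_Q\geq\lambda_j|_Q$ fails whenever $j<k$. A sequence of integers that is bounded below has a non-decreasing subsequence. After passing to a subsequence $r$ times, each $\lambda_k(v_i)$ is non-decreasing in $k$, which is a contradiction.
\end{proof}

In the next two propositions, $D_1,\dots,D_r$ are effective Cartier divisors on $X$ and
\begin{equation}\label{eq: P}
P=\Cone([D_1],\dots,[D_r]).
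\end{equation}
Every polyhedral subcone of $\Eff(X/S)$ lies in a cone of this form.

\begin{proposition}[{cf. \cite[\S6.2]{Sho96}}]\label{prop: nef}
The cone $P\cap\bAmp(X/S)$ is rational polyhedral.
\end{proposition}

\begin{proof}
Choose $\ep>0$ such that every $(X,\De+\ep D_i)$ is klt. Consider the extremal rays $R$ of $\bNE(X/S)$ on which some $D_i$ is negative. A class in $P$ is nef exactly when it is non-negative on all of them. By Theorem \ref{thm: cone}, each such $R$ contains a curve. Let $\ell_R$ be one of least degree with respect to a fixed ample Cartier divisor. Then
\[
D_i\cdot\ell_R\geq-2n/\ep\quad\text{for every }i.
\]
Indeed, if $D_i\cdot R<0$, then Theorem \ref{thm: cone} (1) gives this bound for some curve $\ell$ in $R$, and $[\ell_R]=a[\ell]$ with $0<a\leq1$. By Lemma \ref{lem: Dickson}, finitely many of the rational inequalities $x\cdot\ell_R\geq0$ imply all the others on $P$.
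\end{proof}

\begin{proposition}\label{prop: mov}
If {\rm(MM)} holds, then $P\cap\bMov(X/S)$ is rational polyhedral.
\end{proposition}

\begin{proof}
Consider the polytope of divisors $T=\Conv(D_1,\dots,D_r)$ and its compact convex subset
\[
M=\{D\in T\mid[D]\in\bMov(X/S)\}.
\]
The classes of the elements of $M$ generate $P\cap\bMov(X/S)$. Fix $D\in M$.

\medskip
\noindent Step 1. We make $D$ nef. If a class in $\bMov(X/S)$ is negative on the ray $R$ of an extremal contraction, then the contraction is small. For otherwise the curves in $R$ cover a set of codimension at most one, and every movable divisor is non-negative on $R$.

Hence, for small $\ep>0$, the $(K_X+\De+\ep D)$-MMP given by (MM) consists of flips. It ends with a small modification $Y$ on which $D_Y$ is nef. Proposition \ref{prop: nef}, applied on $Y$, gives a finite and possibly empty sum
\begin{equation}\label{eq: sum}
D_Y\equiv\sum_jc_jL_j,\qquad c_j>0,\quad L_j\text{ nef and Cartier}.
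\end{equation}
In particular, $[D]$ is a non-negative combination of rational classes in $\bMov(X/S)$.

\medskip
\noindent Step 2. We find $\tau\in(0,1)$ such that, for every $B\in T$, the divisor $B'=(1-\tau)D+\tau B$ satisfies
\begin{equation}\label{eq: double}
\tfrac12(D+B')\in M\quad\Longrightarrow\quad B'\in M.
\end{equation}
This assertion is unchanged by a small modification, so we work on $Y$ and use the same letter for a divisor and its strict transforms. Choose $\ep>0$ such that $(Y,\De+\ep B)$ is klt for all $B\in T$. Then choose $\tau$ such that
\[
(1-\tau)c_j>2n\tau/\ep\quad\text{for all }j.
\]
Suppose that $\frac12(D+B')\in M$, and run a $(K_Y+\De+\ep B')$-MMP given by (MM). We claim that each step is a flip and preserves the following property:
\[
(*)\qquad\text{every $L_j$ is nef and Cartier, and $(Y,\De+\ep B)$ is klt.}
\]
Assume this for the previous steps, and let $R$ be the next ray. Since $B'\cdot R<0$ and $D\equiv\sum c_jL_j$ is nef, we have $B\cdot R<0$. By $(*)$ and Theorem \ref{thm: cone} (1), $R$ is spanned by a curve $\ell$ with $B\cdot\ell\geq-2n/\ep$. If $L_j\cdot\ell\neq0$ for some $j$, then $D\cdot\ell\geq c_j$, and so
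\[
B'\cdot\ell\geq(1-\tau)c_j-2n\tau/\ep>0,
\]
which is false. Thus all $L_j$, and hence $D$, are trivial on $R$. It follows that $\frac12(D+B')$ is negative on $R$, so the contraction is small by Step 1. After the flip, the $L_j$ are nef and Cartier by Theorem \ref{thm: cone} (2). As $D$ is numerically a pullback from the base of the flip, this is also a $(K_Y+\De+\ep B)$-flip. Hence $(*)$ is preserved, and the claim follows.

The MMP therefore ends with a small modification on which $B'$ is nef. This proves \eqref{eq: double}.

\medskip
\noindent Step 3. We show that $M$ has finitely many extreme points. There is a neighborhood $U$ of $D$ in $T$ such that
\[
B=D+\tfrac2\tau(E-D)\in T\quad\text{for all }E\in U.
\]
Indeed, $T$ is defined by finitely many affine inequalities. Those that are equalities at $D$ hold on the whole ray from $D$ through $E$, and the others hold near $D$. For this $B$ we have $E=\frac12(D+B')$. By \eqref{eq: double}, every $E\in U\cap M$ other than $D$ is the midpoint of two distinct points of $M$. So $U$ contains at most one extreme point of $M$.

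Since $D\in M$ was arbitrary and $M$ is compact, $M$ has finitely many extreme points, and it is their convex hull. By Step 1, their classes lie in a rational polyhedral cone $Q\subset\bMov(X/S)$. Then $P\cap\bMov(X/S)=P\cap Q$.
\end{proof}

\section{Fundamental domains of convex cones}\label{sec: convex}

Let $V(\Zz)$ be a lattice, $V=V(\Zz)\otimes\Rr$, and $\Gamma$ a subgroup of ${\rm GL}(V(\Zz))$. For a closed cone $C\subset V$, let $C_+$ be the convex hull of its rational points.

\begin{definition}\label{def: domain}
A \emph{weak rational polyhedral fundamental domain} of a $\Gamma$-invariant cone is a rational polyhedral cone $\Pi$ such that $\Gamma\cdot\Pi$ equals that cone, and each $\gamma\in\Gamma$ satisfies $\gamma\Pi=\Pi$ or $\gamma\Pi\cap\Int(\Pi)=\emptyset$. We omit the word ``weak'' if $\gamma\Pi=\Pi$ only for $\gamma=1$.
\end{definition}

The following result is due to Looijenga \cite[\S4]{Loo14} when $W=0$, and to Li and Zhao \cite[\S3]{LZ22} in general. We prove it directly.

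\begin{theorem}\label{thm: convex}
Let $C\subset V$ be a closed $\Gamma$-invariant cone of full dimension, and put $W=C\cap(-C)$. Suppose that $Q$ is a rational polyhedral cone with
\[
W\subset Q\subset C\quad\text{and}\quad\Int(C)\subset\Gamma\cdot Q.
\]
Then $C_+$ has a weak rational polyhedral fundamental domain $\Pi\subset\Conv(\Gamma\cdot Q)$, whose stabilizer consists of the elements acting trivially on $V/W$.
\end{theorem}

\begin{proof}
The space $W=Q\cap(-Q)$ is rational and $\Gamma$-invariant. Each of $C$, $\Int(C)$, $C_+$ and $Q$ is the preimage of the corresponding cone in $V/W$. So it suffices to find a fundamental domain for the image of $\Gamma$ in ${\rm GL}(V/W)$ and take its preimage. We may thus assume that $W=0$ and $V\neq0$. Then the dual cone $C^*\subset V^*$ has full dimension.

\medskip
\noindent Step 1. There is an integral form $\xi\in C^*$ such that $\xi\circ\gamma\neq\xi$ for all $\gamma\neq1$.

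Fix a norm on $V$, a basis $e_1,\dots,e_\rho$ of $V$ contained in $C\cap V(\Zz)$, and a closed ball $\mathbb B\subset\Int(C^*)$. By compactness, there is $c>0$ with $c^{-1}|x|\leq\zeta(x)\leq c|x|$ for all $\zeta\in\mathbb B$ and $x\in C$. If $\zeta\circ\gamma=\zeta$ for some $\zeta\in\mathbb B$, then $|\gamma e_i|\leq c^2|e_i|$ for all $i$. This leaves finitely many possibilities for $\gamma$. Hence the points of $\mathbb B$ with non-trivial stabilizer lie in finitely many proper subspaces. Take a rational point of $\mathbb B$ outside them and clear denominators.

\medskip
\noindent Step 2. We construct $\Pi$ inside the convex cone
\[
\Sigma=\{x\in C\mid\xi(x)\leq\xi(\gamma x)\text{ for all }\gamma\in\Gamma\}.
\]
The forms $\xi\circ\gamma$ take non-negative integer values on integral generators of $Q$. By Lemma \ref{lem: Dickson}, there are $\gamma_1,\dots,\gamma_m\in\Gamma$ such that
\[
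\min_{\gamma\in\Gamma}\xi(\gamma x)=\min_{1\leq j\leq m}\xi(\gamma_jx)\quad\text{for all }x\in Q.
\]
The rational polyhedral cones
\[
Q_j=\{x\in Q\mid\xi(\gamma_jx)\leq\xi(\gamma_kx)\text{ for }1\leq k\leq m\}
\]
cover $Q$, and $\gamma_jQ_j\subset\Sigma$. Set
\[
\Pi=\gamma_1Q_1+\dots+\gamma_mQ_m.
\]
This is a rational polyhedral cone in $\Sigma\cap\Conv(\Gamma\cdot Q)$, and $\Int(C)\subset\Gamma\cdot Q\subset\Gamma\cdot\Pi\subset C_+$. Since $\Gamma$ is countable, $\Pi$ has full dimension.

\medskip
\noindent Step 3. If $x\in\Int(\Pi)$ and $\gamma x\in\Pi$, then $\gamma=1$.

Both points lie in $\Sigma$, so $\xi(\gamma x)=\xi(x)$. The linear form $\xi\circ\gamma-\xi$ is non-negative on $\Pi$ and vanishes at an interior point. It is therefore zero, and Step 1 gives $\gamma=1$.

\medskip
\noindent Step 4. Every $x\in C_+$ lies in $\Gamma\cdot\Pi$.

The point $x$ lies in a rational polyhedral subcone of $C$. By Lemma \ref{lem: Dickson}, $\xi$ attains a minimum on $\Gamma\cdot x$, so we may assume that $x\in\Sigma$. Fix $y\in\Int(C)$. For each integer $k\geq1$, Step 2 gives $g_k\in\Gamma$ with $g_k(x+y/k)\in\Pi\subset\Sigma$. Then
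\[
\xi(g_kx)+\xi(g_ky)/k\leq\xi(x)+\xi(y)/k\quad\text{and}\quad\xi(g_kx)\geq\xi(x).
\]
Thus the integral forms $\xi\circ g_k$ lie in the compact set $\{\zeta\in C^*\mid\zeta(y)\leq\xi(y)\}$. One of them occurs infinitely often, so by Step 1 some $g$ occurs infinitely often among the $g_k$. As $\Pi$ is closed, $gx\in\Pi$.
\end{proof}

\section{General fibers and the maximal vector space}\label{sec: fiber}

A divisor on $X$ is vertical if its support does not dominate $S$. Let $N\subset N^1(X/S)_\Rr$ be the vector space of classes of vertical divisors.

\begin{lemma}\label{lem: W}
Let $W$ be the maximal vector space in $\bMov(X/S)$. If $R^1f_*\Oo_X$ vanishes on a non-empty open subset of $S$, then $W\subset N\subset\Eff(X/S)$.
\end{lemma}

\begin{proof}
Given a vertical divisor $E$, choose an effective Cartier divisor $A$ on $S$ whose support contains $f(\Supp E)$. Then $E+kf^*A\geq0$ for large $k$. Hence $N\subset\Eff(X/S)$.

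Fix a general closed fiber $F$. Then $f$ is flat near $F$, and $F$ is a normal projective variety with $H^1(F,\Oo_F)=0$. By semicontinuity, $\Oo_X(D)|_F$ has a non-zero section for every effective Cartier divisor $D$. So for $w\in W$, both $w|_F$ and $-w|_F$ are pseudo-effective. The pseudo-effective cone of a projective variety contains no line, and thus $W$ lies in the kernel of $N^1(X/S)_\Rr\to N^1(F)_\Rr$.

This kernel is spanned by classes of Cartier divisors $L$ with $L|_F\equiv0$. A positive multiple of $L|_F$ lies in ${\rm Pic}^0(F)$ \cite[Theorem 9.6.3]{Kle05}, which is trivial because $H^1(F,\Oo_F)=0$. We may therefore assume that $\Oo_X(L)|_F\simeq\Oo_F$. This sheaf has no $H^1$, so by cohomology and base change \cite[III, Theorem 12.11]{Har77} its nowhere vanishing section extends to a neighborhood of $F$. The divisor of the resulting rational section of $\Oo_X(L)$ misses $F$, and so it is vertical. Hence $[L]\in N$.
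\end{proof}

\section{The cone conjecture and its variant}\label{sec: main}

The three parts of Theorem \ref{thm: main} follow from one statement.

\begin{proposition}\label{prop: main}
Let $(C,\Gamma)$ be $(\bAmp(X/S),\Gamma_A)$ or $(\bMov(X/S),\Gamma_B)$, and assume {\rm(MM)} in the second case. Suppose that $\Eff(X/S)$ contains both $W=C\cap(-C)$ and a polyhedral cone $P$ with $\Int(C)\subset\Gamma\cdot P$. Then $C^e=C\cap\Eff(X/S)$ has a weak rational polyhedral fundamental domain, whose stabilizer consists of the elements acting trivially on $N^1(X/S)_\Rr/W$.
\end{proposition}

\begin{proof}
By Propositions \ref{prop: nef} and \ref{prop: mov}, $C$ meets every cone of the form \eqref{eq: P} in a rational polyhedral cone. Since these cones cover $\Eff(X/S)$, we have $C^e\subset C_+$.

Enlarge $P$ so that it contains $W$ and has the form \eqref{eq: P}. Then $Q=P\cap C$ satisfies the hypotheses of Theorem \ref{thm: convex}. The resulting domain $\Pi$ lies in $\Conv(\Gamma\cdot Q)\subset C^e$. Hence $C_+=\Gamma\cdot\Pi\subset C^e$, and the two cones are equal.
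\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We have $\Mov(X/S)\subset\bMov^e(X/S)$ and $\Amp(X/S)\subset\bAmp^e(X/S)$. So a fundamental domain, weak or not, can serve as $P_M$ or $P_A$.

For the converse, apply Proposition \ref{prop: main} with $P=P_M$ or $P=P_A$. The translates of $P$ cover $\Int(C)$, because a convex set contains the interior of its closure. In (1) and (2), condition (MM) holds by Theorem \ref{thm: fiber}. In (1), we have $W\subset\Eff(X/S)$ by Lemma \ref{lem: W}. In (2) and (3), we have $W=0$, so the stabilizer of the domain is trivial.
\end{proof}

\section{K3 fibrations}\label{sec: K3}

Like \cite{LZ22}, we use the cone theorem for K3 surfaces over non-closed fields \cite[Corollary 3.15]{BLL20}: if $Z$ is a K3 surface over a field of characteristic zero, then $\bAmp(Z)_+$ has a rational polyhedral fundamental domain for the action of $\Aut(Z)$.

\begin{proof}[Proof of Theorem \ref{thm: K3}]
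Good minimal models exist for surfaces, so (MM) holds. The general fiber has no $H^1(\Oo)$, so Lemma \ref{lem: W} gives $W\subset N\subset\Eff(X/S)$. The generic fiber $X_\eta$ is a K3 surface, and numerical and linear equivalence agree on it. Its birational self-maps are biregular. Birational self-maps of $X$ over $S$ are isomorphisms in codimension one, since $X$ is terminal and $K_X$ is nef \cite[\S3.8]{KM98}. Hence $\Aut(X_\eta)=\PsAut(X/S)$.

A fundamental domain of $\bAmp(X_\eta)_+$ is generated by finitely many nef line bundles. By Riemann-Roch, these are represented by effective divisors. Let $D_1,\dots,D_r$ be their closures in $X$, and put
\[
P=\Cone([D_1],\dots,[D_r])+N\subset\Eff(X/S).
\]
Let $D$ be a non-negative combination of movable Cartier divisors. Its restriction to $X_\eta$ lies in $\bAmp(X_\eta)_+$. So there are $g\in\PsAut(X/S)$ and $a_i\geq0$ such that $g_*D-\sum a_iD_i$ is $\Rr$-linearly trivial on $X_\eta$. This difference is then $\Rr$-linearly equivalent to a vertical divisor, and $[g_*D]\in P$. Proposition \ref{prop: main} now gives a weak fundamental domain $\Pi$ of $\bMov^e(X/S)$, whose stabilizer $G\subset\Gamma_B$ acts trivially modulo $W$.

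As $W\subset N$, a pseudo-automorphism inducing an element of $G$ fixes the restriction to $X_\eta$ of a given ample line bundle on $X$. A polarized K3 surface has finitely many automorphisms \cite[Chapter 5, Proposition 3.3]{Huy16}, so $G$ is finite. It remains to cut $\Pi$ by this finite group (compare \cite[\S3.4]{LZh26}). Choose a rational linear form $\zeta$ on $N^1(X/S)_\Rr$ with trivial stabilizer in $G$, and set
\[
\Pi'=\{x\in\Pi\mid\zeta(x)\leq\zeta(\gamma x)\text{ for all }\gamma\in G\}.
\]
This cone is rational polyhedral and $G\cdot\Pi'=\Pi$, so it has full dimension. If $x\in\Int(\Pi')$ and $\gamma x\in\Pi'$ with $\gamma\in\Gamma_B$, then $\gamma\in G$. The form $\zeta\circ\gamma-\zeta$ is non-negative on $\Pi'$ and vanishes at $x$, so $\gamma=1$. Thus $\Pi'$ is a fundamental domain.
\end{proof}

\end{document}
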